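# A short proof of the Espinar–Rosenberg Frankel theorem in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinar and Rosenberg proved that two disjoint proper minimal hypersurfaces bound a product slab in a complete orientable four-manifold with bounded geometry, nonnegative sectional curvature and uniformly positive scalar curvature. We give a short proof from standard tools. It uses no maximum principle at infinity, synthetic curvature theory or stable Bernstein theorem, and it does not quote the Chodosh–Li–Stryker classification of stable hypersurfaces. Bounded geometry, orientability and embeddedness are not needed.

## 1. Introduction

Throughout, $M$ is a complete connected Riemannian manifold with sectional curvature $\sec\ge0$. A *minimal hypersurface* is a proper minimal immersion, of codimension one, of a connected manifold without boundary. We use the same letter for its image.

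We say that two disjoint minimal hypersurfaces $\Sigma_1,\Sigma_2$ *bound a slab* if the following hold.

- Their images are embedded and totally geodesic, and $\ell=\operatorname{dist}(\Sigma_1,\Sigma_2)>0$.
- There is a local isometry $\Phi$ from a Riemannian product $S\times[0,\ell]$ to $M$ that maps $S\times(0,\ell)$ bijectively onto a component of $M\setminus(\Sigma_1\cup\Sigma_2)$.
- $\Phi$ maps $S\times\{0\}$ onto $\Sigma_1$ and $S\times\{\ell\}$ onto $\Sigma_2$. Each of these maps is bijective if its image is two-sided, and is a double cover otherwise.

For two-sided images, this says that $\Sigma_1\cup\Sigma_2$ bounds a region isometric to $\Sigma_1\times[0,\ell]$.

**Theorem.** *Let $M^4$ be complete, with $\sec\ge0$ and $\operatorname{Scal}\ge c>0$. Then any two disjoint minimal hypersurfaces of $M$ bound a slab.*

**Corollary.** *Let $\Sigma$ be an embedded two-sided minimal hypersurface of such an $M$, with $M\setminus\Sigma$ connected. Then $M$ is obtained from a product $\Sigma\times[0,\ell]$ by gluing the two ends by an isometry. Every minimal hypersurface disjoint from $\Sigma$ is a slice $\Sigma\times\{t\}$.*

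### Previous work

When one hypersurface is compact, results of this kind are due to Frankel, Kasue [Ka] and Croke–Kleiner [CK]. In $\mathbb R^3$ the analogue is the strong half-space theorem of Hoffman and Meeks [HM].

Espinar and Rosenberg [ER, Theorems 5.2 and 5.1] proved the Theorem and the Corollary for orientable $M$ of bounded geometry. Their hypersurfaces are two-sided and *quasi-embedded*, meaning embedded outside a compact set. They extend Mazet's maximum principle at infinity, prove a tubular neighbourhood theorem, and iterate a construction of area minimizers.

Cucinotta and Mondino [CuM] gave a second proof of the slab theorem, for smooth mean-convex domains, under weakly bounded geometry and a weaker curvature condition. They glue a cylinder to a stable hypersurface and apply optimal transport on the resulting nonsmooth space.

Both proofs quote the classification of complete stable hypersurfaces by Chodosh, Li and Stryker [CLS]. That classification rests in turn on the stable Bernstein theorem in $\mathbb R^4$ [CL1].

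Hong and Wang [HW] recently removed bounded geometry from the classification when $\sec\ge0$. They use a spectral splitting theorem, a topological theorem for spectral Ricci bounds, $\mu$-bubbles, and the level sets of harmonic functions.

### What is new

The contribution is the proof, which consists of three propositions.

**Proposition A.** *In any dimension, two disjoint minimal hypersurfaces of $M$ bound a slab if one of them is parabolic. Both images are then parabolic.*

**Proposition B.** *If $\dim M=4$ and $\operatorname{Scal}\ge c>0$, every two-sided stable minimal hypersurface is parabolic.*

**Proposition C.** *Let $\dim M=4$ and let $\Sigma_1,\Sigma_2$ be disjoint minimal hypersurfaces. Then there is a two-sided stable minimal hypersurface $F$ such that either $F\cap\Sigma_1=\emptyset$, or the image of $\Sigma_1$ is embedded and $F$ covers it.*

Proposition C is the classical barrier construction, as in [HM], and some form of it appears in both earlier proofs. The simplifications are in the other two.

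1. **Proposition A follows from one second variation of length.** This replaces the maximum principle at infinity, the tubes and the iteration of [ER], and the nonsmooth analysis of [CuM]. The key inequality, Lemma 2(b), was found in Euclidean space by Colding and Minicozzi [CoM], who used it to reprove the half-space theorem. They compute with the principal curvatures. We give a shorter argument that works whenever $\sec\ge0$.

2. **Proposition B exploits properness**, which [CLS] and [HW] do not assume. A convex exhaustion of $M$ restricts to a proper, $1$-Lipschitz, subharmonic function on the hypersurface. An area bound for enclosing surfaces bounds its flux, and parabolicity follows in one line. This step needs no curvature estimate, volume comparison, splitting theorem or level-set analysis.

A reader willing to quote the parabolicity of stable hypersurfaces, as both earlier proofs do, can skip Section 4.

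## 2. Standard facts

We use the maximum principle, the Bochner and Gauss–Bonnet formulas, linear elliptic theory, and the following results.

**(F1) Barriers** [Ca]. A continuous function $v$ is superharmonic, also in the distributional sense, if at each point $p$ it has a smooth local upper bound $\bar v$ with $\bar v(p)=v(p)$ and $\Delta\bar v(p)\le0$.

**(F2) Parabolicity** [Gri]. A connected manifold is *parabolic* if every positive superharmonic function on it is constant. Compact manifolds are parabolic. Parabolicity passes from a Riemannian cover to its base, and from the base to finite covers. On a nonparabolic manifold, each compact set $K$ has a constant $C_K$ such that
$$\int_K\varphi^2\le C_K\int|\nabla\varphi|^2\tag{1}$$
for all compactly supported Lipschitz functions $\varphi$.

**(F3) Convex exhaustion** [CG]. There is a proper, convex, $1$-Lipschitz function $b:M\to[0,\infty)$. For noncompact $M$, take the positive part of the supremum of the Busemann functions of all rays from a point.

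**(F4) Stability** [FS]. Let $F$ be a minimal hypersurface with unit normal $\nu$ and second fundamental form $A$, and put $Q=|A|^2+\operatorname{Ric}_M(\nu,\nu)$. It is *stable* if $\int Q\varphi^2\le\int|\nabla\varphi|^2$ for all compactly supported $\varphi$. If $F$ is stable and noncompact, there is a function $w>0$ with $\Delta w+Qw=0$.

**(F5) Regularity and curvature estimates** [Si, SSY, SS]. In a four-manifold, a locally perimeter-minimizing set has smooth boundary. Properly embedded two-sided stable minimal hypersurfaces of a fixed open set, possibly disconnected, have locally uniformly bounded curvature if they have locally uniformly bounded area.

**(F6) Existence of $\mu$-bubbles** [Gro; Zh, Proposition 2.1; CL2, Section 3]. Let $N$ be a compact Riemannian three-manifold with $\partial N=\partial_-\sqcup\partial_+$, and let $w>0$ be smooth on $N$. Let $h$ be smooth in the interior, tending to $+\infty$ at $\partial_-$ and to $-\infty$ at $\partial_+$. Fix a smooth region $E_0$ that contains a neighbourhood of $\partial_-$ and misses a neighbourhood of $\partial_+$. Then
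$$E\longmapsto\int_{\partial E\cap\operatorname{int}N}w-\int_N(1_E-1_{E_0})\,hw$$
has a smooth minimizer among the sets with $E\triangle E_0\Subset\operatorname{int}N$.

By properness, near any point of $M$ a minimal hypersurface is a finite union of embedded discs, which we call *sheets*.

**Lemma 1.** *Suppose two minimal hypersurfaces $\Sigma,\Gamma$ meet, and at every common point each sheet of $\Gamma$ lies locally on one side of each sheet of $\Sigma$. Then they have the same image, this image is embedded, and both cover it.*

*Proof.* By the strong maximum principle, all sheets through a common point coincide near that point. So the preimage of $\Sigma\cap\Gamma$ is open and closed in each hypersurface, and the common image is embedded. A local isometry from a complete manifold to a connected one is a covering. ∎

## 3. Proof of Proposition A

Let $\dim M=m+1$.

**Lemma 2.** *Let $\Sigma$ be a minimal hypersurface and $d=\operatorname{dist}(\cdot,\Sigma)$.*

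*(a) The function $d$ is superharmonic on $M\setminus\Sigma$.*

*(b) The function $d^{1/m}$ is superharmonic on every minimal hypersurface $\Gamma$ disjoint from $\Sigma$.*

*Proof.* Fix $p\notin\Sigma$ and put $r=d(p)$. Let $\gamma:[0,r]\to M$ be a shortest geodesic from $\Sigma$ to $p$, and fix a sheet of $\Sigma$ through $q=\gamma(0)$. Identify the tangent spaces along $\gamma$ by parallel transport, so that $T_q\Sigma=(\gamma')^\perp$.

Let $L:T_pM\to T_q\Sigma$ be any linear map. For small $X\in T_pM$, define $\bar d(\exp_pX)$ to be the length of the curve
$$t\longmapsto\exp_{\gamma(t)}\Big(\big(1-\tfrac tr\big)\exp_q^{-1}\big(\exp^\Sigma_q LX\big)+\tfrac tr X\Big),\qquad 0\le t\le r .$$
This curve joins $\Sigma$ to $\exp_pX$. So $\bar d$ is a smooth upper bound for $d$ near $p$, with $\bar d(p)=r$ and $\nabla\bar d(p)=\gamma'$.

The variation field is $(1-t/r)LX+(t/r)X$. The second variation of length and $\sec\ge0$ give, at $p$,
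$$\nabla^2\bar d(X,X)\le\frac{|X^\perp-LX|^2}{r}-\big\langle \mathrm{II}_\Sigma(LX,LX),\gamma'\big\rangle,\tag{2}$$
where $X^\perp$ is the part of $X$ orthogonal to $\gamma'$.

(a) Take $LX=X^\perp$ and trace (2). Since $\Sigma$ is minimal, $\Delta\bar d(p)\le0$. Apply (F1).

(b) Let $p\in\Gamma$. Choose an orthonormal basis $e_1,\dots,e_m$ of $(\gamma')^\perp$ such that $T_p\Gamma$ has the orthonormal basis
$$X_i=e_i\quad(i<m),\qquad X_m=\cos\theta\,e_m+\sin\theta\,\gamma',\qquad\cos\theta\ge0.$$
Take $LX_i=\lambda e_i$ for all $i$, where $\lambda=(m-1+\cos\theta)/m$, and sum (2) over the $X_i$. The terms containing $\mathrm{II}_\Sigma$ cancel because $\Sigma$ is minimal. The left side is $\Delta_\Gamma\bar d$ because $\Gamma$ is minimal. Hence at $p$,
$$\bar d\,\Delta_\Gamma\bar d\le(m-1)(1-\lambda)^2+(\cos\theta-\lambda)^2=\frac{m-1}{m}(1-\cos\theta)^2 .$$
Since $(1-\cos\theta)^2\le\sin^2\theta=|\nabla_\Gamma\bar d|^2$, this gives $\Delta_\Gamma(\bar d^{1/m})(p)\le0$. Apply (F1). ∎

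*Proof of Proposition A.* Suppose $\Sigma_1$ is parabolic, and write $d_i=\operatorname{dist}(\cdot,\Sigma_i)$. By Lemma 2(b), $d_2$ equals a constant $\ell>0$ on $\Sigma_1$. So the distance between the hypersurfaces is attained by a segment. The rest is the classical argument from the compact case [Ka, CK].

Let $U$ be the component of $M\setminus(\Sigma_1\cup\Sigma_2)$ containing the interior of the segment. On $U$, the function $d_1+d_2$ is superharmonic and at least $\ell$, with equality on the segment. Hence $d_1+d_2\equiv\ell$ on $U$. So $d_1$ is harmonic and smooth there, with $|\nabla d_1|=1$. By Bochner's formula, $\nabla d_1$ is parallel.

On $U$, the distance to $\Sigma_1\cup\Sigma_2$ is $\min(d_1,\ell-d_1)$. Thus the flow lines of $\nabla d_1$ stay in $U$ as long as $0<d_1<\ell$, and $S=U\cap\{d_1=\ell/2\}$ is closed in $M$. Therefore
$$\Phi(x,t)=\exp_x\big((t-\ell/2)\nabla d_1\big)$$
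is a Riemannian isometry from $S\times(0,\ell)$ onto $U$. In particular $S$ is connected. By continuity, $\Phi$ is a local isometry on $S\times[0,\ell]$.

The map $\Phi(\cdot,0)$ is a proper totally geodesic immersion with image in $\Sigma_1$. Each sheet of $\Sigma_1$ lies locally on one side of it, because $\Sigma_1$ misses $U$. By Lemma 1, the image of $\Sigma_1$ is embedded and $S$ covers it.

A point $x\in S$ is determined by the unit normal vector $\partial_t\Phi(x,0)$. So $S$ is a component of the unit normal bundle of that image. The covering therefore has degree one if the image is two-sided, and degree two otherwise.

The same argument applies at $t=\ell$, so the hypersurfaces bound a slab. By (F2), $S$ and both images are parabolic. ∎

## 4. Proof of Proposition B

Scale the metric so that $\operatorname{Scal}_M\ge2$. Suppose that $F$ is two-sided, stable and not parabolic. In particular, $F$ is noncompact.

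Restrict the function $b$ of (F3) to $F$. The restriction is proper and $1$-Lipschitz. It is also subharmonic. Indeed, at each point $p$, convexity gives a vector $\xi$ with $b(\exp_pX)\ge b(p)+\langle\xi,X\rangle$. This lower bound has zero Hessian at $p$, so its Laplacian along the minimal hypersurface $F$ vanishes at $p$. Now apply (F1) to $-b$.

We will use the cutoff functions
$$\eta_T=(1-b/T)_+,\qquad |\nabla\eta_T|\le 1/T .$$

### Step 1. Every closed, connected, embedded, two-sided surface $S\subset F$ bounds a compact domain.

This step adapts ideas of Schoen–Yau [SY] and Li–Wang [LW].

Take a collar $Z=S\times[-1,1]$ and a closed $1$-form $\alpha=a(t)\,dt$ supported in its interior, with $\int a\,dt=1$. For large $T$, choose a compact smooth region $D\subset\{b<2T\}$ whose interior contains $\{b\le T\}$. Solve
$$\Delta f=\operatorname{div}\alpha\ \text{ in }D,\qquad f=0\ \text{ on }\partial D,$$
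and extend $f$ by zero. Then $\omega=\alpha-df$ is closed and coclosed in $D$, and $\|\omega\|^2=\int\langle\omega,\alpha\rangle$. Here $\|\cdot\|$ is the $L^2$ norm. Constants $C$ below do not depend on $T$.

The Gauss equation, $\sec\ge0$ and $\operatorname{tr}A=0$ give $\operatorname{Ric}_F\ge-\frac23|A|^2$. Put $\varphi=\eta_T|\omega|$. Bochner's formula and stability give
$$\int|\nabla\varphi|^2\le\int|\nabla(\eta_T\omega)|^2=\int\Big(|\nabla\eta_T|^2|\omega|^2-\eta_T^2\operatorname{Ric}_F(\omega,\omega)\Big)\le\frac{\|\omega\|^2}{T^2}+\frac23\int|\nabla\varphi|^2 .$$
For large $T$ we have $\eta_T\ge\frac12$ on $Z$. So (1) yields
$$\|\omega\|^2\le C\|\varphi\|_{L^2(Z)}\le C\|\nabla\varphi\|\le C\|\omega\|/T,$$
that is,
$$\|\omega\|\le C/T.\tag{3}$$
By interior elliptic estimates, $\omega\to0$ locally uniformly as $T\to\infty$.

The integral of $\omega$ over a loop crossing $S$ exactly once would be $\pm1$. So there is no such loop, and $F\setminus Z$ has two components $E_-,E_+$. Suppose both are unbounded.

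Fix $t_0>\max_Zb$. Let $\beta=(b-t_0)_+$ on $E_+$ and $\beta=0$ elsewhere. Then $\mu=\Delta\beta$ is a nonnegative measure supported in $E_+$. It is nonzero, because $\beta$ is nonconstant and attains its minimum.

Put $v=3T-\beta$, so that $T\le v\le3T$ on $D$. Since $df=-\omega$ on $E_+$,
$$\frac1{3T}\int f^2\,d\mu\le\int\frac{f^2}{v}\,d\mu=\int_{E_+}\Big(\frac{2f}{v}\langle\nabla f,\nabla v\rangle-\frac{f^2}{v^2}|\nabla v|^2\Big)\le\int_{E_+}|\nabla f|^2\le\|\omega\|^2 .$$
By (3), $\int f^2d\mu\to0$. Hence there are points $x_+=x_+(T)$ in a fixed compact subset of $E_+$ with $f(x_+)\to0$. In the same way we find points $x_-\in E_-$ with $f(x_-)\to0$.

Along paths of bounded length from $x_-$ to $x_+$, we get
$$\int\omega=\pm1-f(x_+)+f(x_-)\longrightarrow\pm1 .$$
This contradicts the local uniform convergence $\omega\to0$. So one side of $S$ is bounded.

### Step 2. Every compact set $K\subset F$ lies in the interior of a compact domain with boundary area at most $8\pi$.

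This is the standard $\mu$-bubble estimate [Gro, CL2, CLS], and we include the computation.

We may assume $K$ is connected. By smoothing a multiple of a distance function and subtracting a constant, choose a smooth function $\rho$ on $F$ with compact sublevel sets such that $|\nabla\rho|\le\frac12$, $\rho<-\pi/2$ on $K$, and $\pm\pi/2$ are regular values. In the interior of $N=\{|\rho|\le\pi/2\}$, put $h=-\tan\rho$. Then
$$|\nabla h|\le\tfrac12(1+h^2).$$

Apply (F6) with $w$ from (F4), and add $\{\rho\le-\pi/2\}$ to the minimizer. This gives a bounded smooth region $E$ containing $K$ in its interior.

A proper path from $K$ to infinity, transverse to $\partial E$, crosses some component $S$ of $\partial E$ an odd number of times. By Step 1, $S$ bounds a compact domain. The path must start inside this domain, so the domain contains $K$. It remains to bound the area $|S|$.

Let $n$ be the normal of $S$ pointing out of $E$. Let $\mathrm{II}$, $H=\operatorname{div}_Sn$ and $K_S$ be the second fundamental form, mean curvature and Gauss curvature of $S\subset F$. Put $u=\log w$. The first variation gives $H+u_n=h$. The second variation gives
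$$0\le\int_S w\Big(|\nabla_S\psi|^2+\big[\nabla^2u(n,n)-|\mathrm{II}|^2-\operatorname{Ric}_F(n,n)-h_n\big]\psi^2\Big)\tag{4}$$
for all $\psi\in C^\infty(S)$. From $\Delta u=-Q-|\nabla u|^2$ we get
$$\nabla^2u(n,n)=-Q-|\nabla_Su|^2-u_n^2-\Delta_Su-Hu_n .$$
The Gauss equations for $F\subset M$ and $S\subset F$ give
$$Q+|\mathrm{II}|^2+\operatorname{Ric}_F(n,n)=\tfrac12\big(\operatorname{Scal}_M+|A|^2+|\mathrm{II}|^2+H^2\big)-K_S\ge1+\tfrac12H^2-K_S .$$

Take $\psi=w^{-1/2}$ in (4), so that $w|\nabla_S\psi|^2=\frac14|\nabla_Su|^2$. Since $\frac12H^2+Hu_n+u_n^2\ge\frac12h^2$, we obtain
$$\tfrac12|S|\le\int_S\Big(1+\tfrac12h^2-|\nabla h|\Big)\le\int_SK_S\le4\pi .$$

### Step 3. The flux of $b$.

Let $D$ be a domain from Step 2. Test the nonnegative measure $\Delta b$ against $\min\{1,\operatorname{dist}(\cdot,F\setminus D)/\delta\}$ and let $\delta\to0$. Since $|\nabla b|\le1$, the mass of $\Delta b$ in $\operatorname{int}D$ is at most $|\partial D|\le8\pi$.

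As $K$ was arbitrary, the total mass of $\Delta b$ is at most $8\pi$. Therefore
$$\int|\nabla\eta_T|^2=-\frac1T\int\langle\nabla\eta_T,\nabla b\rangle=\frac1T\int\eta_T\,d(\Delta b)\le\frac{8\pi}{T}.$$
Since $\eta_T\to1$ locally uniformly, this contradicts (1). ∎

## 5. Proof of Proposition C

Write $d_i=\operatorname{dist}(\cdot,\Sigma_i)$. Fix a path $\sigma$ from $\Sigma_1$ to $\Sigma_2$, and let $B\supset\sigma$ be a bounded smooth open set.

Choose $\varepsilon\in(0,1)$ so that $d_1+d_2>2\varepsilon$ on $\bar B$. By the coarea formula, we may also require that $d_i$ is differentiable at $\mathcal H^3$-almost every point of $\{d_i=\varepsilon\}$. Put $N_i=\{d_i<\varepsilon\}$.

The boundary $\partial N_i$ lies in the image of the unit normal bundle of $\Sigma_i$ under $\nu\mapsto\exp(\varepsilon\nu)$. By properness, its area in any fixed compact set is bounded independently of $\varepsilon$.

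By the direct method, choose a set $E$ of least perimeter in $\bar B$ subject to
$$E\supset N_1,\qquad E\cap N_2\cap B=\emptyset,\qquad E\setminus B=N_1\setminus B .$$

**The set $E$ minimizes perimeter, without constraint, in $W=B\setminus(\Sigma_1\cup\Sigma_2)$.** Let $E'$ be a competitor with $E'\triangle E\Subset W$. Then $N_1\setminus E'\Subset W$.

The function $d_1$ is locally semiconcave in $W$. So $\nabla d_1$ is a unit vector field of locally bounded variation, continuous at each point where it is defined. It has nonpositive divergence by Lemma 2(a), and it is the outer normal of $N_1$ at almost every boundary point. The divergence theorem on $N_1\setminus E'$ gives
$$|\partial N_1\setminus E'|\le|\partial E'\cap N_1|,$$
where boundaries, interiors and exteriors are understood in the measure-theoretic sense.

So adding $N_1$ to $E'$ does not increase its perimeter. By the same argument for complements, then removing $N_2\cap B$ does not increase it either. The resulting set satisfies the constraints, which proves the claim.

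The set $F_B=\partial E\cap B$ avoids $N_1\cup N_2$, so it lies in $W$. By (F5), it is a smooth, two-sided, stable minimal hypersurface, properly embedded in $B$ and possibly disconnected. It meets $\sigma$, because $\sigma$ starts in $N_1$ and ends in $N_2$.

For a smooth domain $K\Subset B$, comparison with $(E\setminus K)\cup N_1$ gives
$$|F_B\cap K|\le|\partial K|+|\partial N_1\cap\bar K|.$$
The right side is bounded independently of $B$ and $\varepsilon$.

Now let $B$ exhaust $M$, and choose base points in $F_B\cap\sigma$. By (F5), the curvatures of the $F_B$ are locally uniformly bounded. So a subsequence converges smoothly, as pointed immersions, to a complete, connected, two-sided, stable minimal immersion $F$.

This immersion is proper. Indeed, over a compact subset of $M$, the curvature bounds give small intrinsic balls a definite area, while the total area is finite.

Each sheet of $F$ is a limit of discs disjoint from $\Sigma_1$. It therefore lies locally on one side of each sheet of $\Sigma_1$. If $F$ meets $\Sigma_1$, Lemma 1 gives the second alternative of the proposition. ∎

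## 6. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* Take $F$ from Proposition C. It is parabolic by Proposition B.

It follows that the image of $\Sigma_1$ is embedded and parabolic. If $F$ covers that image, this is (F2). If $F\cap\Sigma_1=\emptyset$, it is Proposition A for the pair $F,\Sigma_1$.

Now apply Proposition A to this image and $\Sigma_2$. ∎

By Lemma 1, each immersion $\Sigma_i$ covers its image. So it is an embedding as soon as some point of the image has a single preimage. Thus the Theorem includes the quasi-embedded case of [ER, Theorem 5.2].

*Proof of the Corollary.* Cut $M$ along $\Sigma$ to get a connected manifold $N$ with two boundary components. Gluing copies $N_k$, $k\in\mathbb Z$, end to end gives a complete cover $\widehat M$ of $M$ with the same curvature bounds.

The two components of $\partial N_0$ are disjoint two-sided minimal hypersurfaces of $\widehat M$. The interior of $N_0$ is the only complementary component adjacent to both. By the Theorem, $N_0$ is isometric to $\Sigma\times[0,\ell]$, which is the first assertion.

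If $\Gamma$ is a minimal hypersurface of $M$ disjoint from $\Sigma$, the Theorem shows that $\operatorname{dist}(\cdot,\Sigma)=\min(t,\ell-t)$ is constant on $\Gamma$. Being connected and complete, $\Gamma$ is a slice. ∎

**Remark.** The Corollary assumes that $\Sigma$ is embedded, as in the introduction of [ER]. Section 5 of [ER] also states it for quasi-embedded non-separating hypersurfaces, but embeddedness cannot be dropped there.

To see this, let $M$ be the quotient of $S^2\times(\mathbb R^2/\mathbb Z^2)$ by the free, orientation-preserving involution
$$(p,x,y)\mapsto(-p,\;x+\tfrac12,\;-y).$$
The circles $\{x=y\}$ and $\{x+y=\frac12\}$ cut the torus into two squares. The involution exchanges the two circles and exchanges the two squares. So $S^2\times\{x=y\}$ maps to a compact, two-sided, totally geodesic hypersurface of $M$ that has connected complement and crosses itself.
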